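# A short proof of the Hart–Kunen theorem on null subgroups of compact abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Kunen proved that every infinite compact abelian group has a dense Haar null subgroup, defined by a density filter, that cannot be covered by countably many sets of convergence of characters. We give a short proof using Riesz products. It treats all groups at once, without structure theory, metrics or passage to a quotient.

## 1. The theorem

Let $X$ be an infinite compact Hausdorff abelian group, $\lambda$ its Haar probability measure, and $G$ its group of continuous characters $X\to\mathbb T$, written multiplicatively. Let $\omega=\{0,1,2,\dots\}$. A set $E\subseteq\omega$ has *density 1* if $|E\cap[0,N)|/N\to1$.

For infinite $B\subseteq G$, let $\widetilde{\mathcal C}_B$ be the set of $x\in X$ at which $\langle\psi(x):\psi\in B\rangle$ converges. This means that, for some $z\in\mathbb T$, each neighbourhood of $z$ contains $\psi(x)$ for all but finitely many $\psi\in B$.

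For a sequence $\boldsymbol\varphi=(\varphi_n)_{n\in\omega}$ of distinct characters, put
$$
D_{\boldsymbol\varphi}=\Big\{x\in X:\ \lim_{n\in E}\varphi_n(x)=1\text{ for some }E\subseteq\omega\text{ of density }1\Big\}.
$$
This is the set denoted by $\mathcal D_{\mathcal F_{\boldsymbol\varphi}}$ in [6]. It is a subgroup, because the intersection of two sets of density 1 has density 1.

**Theorem** (Hart–Kunen [6, main theorem]). *There is a sequence $\boldsymbol\varphi$ of distinct characters of $X$ such that the subgroup $D=D_{\boldsymbol\varphi}$ has the following properties.*

1. *$D$ is Haar null.*
2. *$D$ is dense in $X$.*
3. *$D\not\subseteq\bigcup_{\ell\in\omega}\widetilde{\mathcal C}_{B_\ell}$ for any infinite sets $B_0,B_1,\ldots\subseteq G$.*

### Previous work

Assuming Martin's Axiom, Barbieri, Dikranjan, Milan and Weber [1] found a null subgroup of $\mathbb T$ on which no sequence of distinct characters tends pointwise to 1. Hart and Kunen [5] removed the axiom by using the density filter. Das and Ghosh [2, 3] later gave large families of such subgroups, again in the circle.

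For general $X$, the only proof I know is the original one [6]. It uses the structure theory of abelian groups to find in $G$ a subgroup of one of four types. It verifies an approximation property ("niceness") for the duals of these subgroups and partitions their characters according to a metric. It then constructs the required points by successive approximation. Finally, a two-case argument on the kernel of a quotient map lifts the result to $X$.

### What is new

The contribution is the proof, which needs none of those stages. We choose $\boldsymbol\varphi$ by the pigeonhole principle. Given the sets $B_\ell$, we omit a density-zero set of factors from a Riesz product on $\boldsymbol\varphi$ and obtain:

> There is a probability measure $\mu$, concentrated on $D$, such that every $B_\ell$ contains an infinite set that is orthonormal in $L^2(\mu)$.

Properties 1 and 3 then follow from the same elementary lemma, applied to $\lambda$ and to $\mu$. Omitting at most one factor gives property 2.

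The tools are classical. Riesz products on compact abelian groups go back to Hewitt and Zuckerman [7]. Products of kernels of growing degree, concentrated on subgroups of the circle, appear in Parreau [9], Host–Méla–Parreau [8] and Grivaux [4]. The density filter, the idea of giving up a sparse set of indices, and the use of Cesàro means for nullity come from [5, 6]; the last idea goes back to Weyl.

Besides basic integration theory, we use only these standard facts (see [10]):

- $G$ is infinite and is orthonormal in $L^2(\lambda)$.
- Every proper closed subgroup of $X$ lies in the kernel of a nontrivial character.
- The Radon probability measures on $X$ form a weak\* compact set.

## 2. The proof

**Lemma.** *Let $\mu$ be a Borel probability measure on $X$, and let $g_0,g_1,\ldots:X\to\mathbb T$ be continuous and orthonormal in $L^2(\mu)$. Then the set of $x$ at which $(g_j(x))$ converges along some set of indices of density 1 is contained in a Borel $\mu$-null set.*

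*Proof.* Put $s_N=\frac1N\sum_{j<N}g_j$. Every such $x$ lies in the Borel set $Z=\{x:|s_N(x)|\to1\}$. By Fatou's lemma,
$$
\mu(Z)\le\liminf_{N}\int|s_N|^2\,d\mu=\lim_N\frac1N=0.\qquad\square
$$

### Step 1. The characters, and property 1

We choose characters $\varphi_n\ne1$ recursively. Write
$$
A_n=\{\varphi_n^k:|k|\le2^n\},\qquad W_0=\{1\},\qquad W_{n+1}=W_nA_n .
$$
These sets are finite, contain 1, and are closed under inversion. We require
$$
A_nA_n\cap W_nW_n=\{1\}.\tag{1}
$$

Suppose $W_n$ is known. Choose a finite nonempty $Q\subseteq X$ and $\delta>0$ such that $\max_Q|\gamma-1|\ge\delta$ for every $\gamma\in W_nW_n\setminus\{1\}$. Since $G$ is infinite and $\mathbb T^Q$ is compact, some two distinct characters differ by less than $2^{-n-1}\delta$ at every point of $Q$. Let $\varphi_n$ be their quotient. For $|k|\le2^{n+1}$ we have
$$
\max_Q|\varphi_n^k-1|\le|k|\max_Q|\varphi_n-1|<\delta ,
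$$
which gives (1).

Call the elements of $\bigcup_nW_n$ *words*. Thus a word is a product $\prod_n a_n$ with $a_n\in A_n$ and with $a_n=1$ for all large $n$.

*A word determines its factors $a_n$.* Indeed, suppose $wa=w'a'$ with $w,w'\in W_n$ and $a,a'\in A_n$. Then $a'a^{-1}=ww'^{-1}$, so (1) gives $a=a'$ and $w=w'$. The claim follows by induction. (We do not need the exponents to be unique, so $\varphi_n$ may have finite order.)

Define the *support* of the word to be $\{n:a_n\ne1\}$. The word $\varphi_n$ has support $\{n\}$, so the $\varphi_n$ are distinct. Put $D=D_{\boldsymbol\varphi}$. The Lemma, with $\mu=\lambda$ and $g_n=\varphi_n$, gives **property 1**.

### Step 2. The measures

**Claim.** *For every infinite $E\subseteq\omega$ there is a Radon probability measure $\mu_E$ on $X$ such that:*

**(a)** *for $\gamma\in G$, we have $\int\gamma\,d\mu_E=0$ unless $\gamma$ is a word with support contained in $E$;*

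**(b)** *$\sum_{n\in E}|1-\varphi_n(x)|^2<\infty$ for $\mu_E$-almost every $x$.*

*In particular, if $E$ has density 1, then $\mu_E$-almost every point lies in $D$.*

*Proof.* Let $f_n=\sum_{0\le k<2^n}\varphi_n^k$ and $c_n=\int|f_n|^2\,d\lambda$. In the expansion of $|f_n|^2$, every term has integral 0 or 1, and the $2^n$ diagonal terms have integral 1. Hence $c_n\ge2^n$.

The function $p_n=|f_n|^2/c_n$ is nonnegative, has integral 1, and is a linear combination of elements of $A_n$. Summing the geometric series gives the pointwise bound
$$
|1-\varphi_n|^2p_n=\frac{|1-\varphi_n^{2^n}|^2}{c_n}\le4\cdot2^{-n}.\tag{2}
$$

For finite $F\subseteq\omega$, put $R_F=\prod_{n\in F}p_n$. By uniqueness of factors, a product $\prod_{n\in F}a_n$ with $a_n\in A_n$ is trivial only if every $a_n$ is trivial. So the coefficient of the trivial character in $R_F$ is the product of its coefficients in the $p_n$. That is, $\int R_F\,d\lambda=1$. By (2), for $n\in F$,
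$$
\int|1-\varphi_n|^2R_F\,d\lambda\le4\cdot2^{-n}\int R_{F\setminus\{n\}}\,d\lambda=4\cdot2^{-n}.\tag{3}
$$

Let $\mu_E$ be a weak\* cluster point of the probability measures $R_{E\cap[0,N)}\,d\lambda$ as $N\to\infty$. Each $R_{E\cap[0,N)}$ is a linear combination of words with support in $E$, and the set of these words is closed under inversion. Orthogonality of characters therefore gives (a). By (3) and monotone convergence,
$$
\int\sum_{n\in E}|1-\varphi_n|^2\,d\mu_E\le\sum_{n\in E}4\cdot2^{-n}<\infty ,
$$
which gives (b). $\square$

### Step 3. Property 2

Let $\gamma\ne1$ be a character. If $\gamma$ is a word, obtain $E$ from $\omega$ by deleting one element of its support. Otherwise let $E=\omega$. Then $\int\gamma\,d\mu_E=0$ by (a), while $\mu_E$ is concentrated on $D$. So $\gamma$ is not identically 1 on $D$. As this holds for every $\gamma\neq1$, the subgroup $D$ is dense. This is **property 2**.

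### Step 4. Property 3

Let $B_0,B_1,\dots$ be infinite subsets of $G$. Fix a sequence $(\ell_j)_{j\in\omega}$ in $\omega$ that takes every value infinitely often. Choose recursively
$$
\psi_j\in B_{\ell_j}\setminus\bigcup_{i<j}\psi_iW_{j^3},
$$
which is possible because the excluded set is finite.

For $i<j$ we have $\psi_j\psi_i^{-1}\notin W_{j^3}$. So whenever $\psi_j\psi_i^{-1}$ is a word, its support contains an index $n_{ij}\ge j^3$; choose one. Obtain $E$ from $\omega$ by deleting all these indices $n_{ij}$. The number of deleted indices below $N$ is at most
$$
\sum_{j:\ j^3<N}j\le N^{2/3}.
$$
Thus $E$ has density 1, and $\mu_E$-almost every point lies in $D$.

For $i<j$, the character $\psi_j\overline{\psi_i}$ is not a word with support in $E$. By (a), the sequence $(\psi_j)$ is orthonormal in $L^2(\mu_E)$; in particular, its terms are distinct. For each $\ell$, the subsequence $(\psi_j:\ell_j=\ell)$ lies in $B_\ell$, so it converges at every point of $\widetilde{\mathcal C}_{B_\ell}$. By the Lemma, $\widetilde{\mathcal C}_{B_\ell}$ is $\mu_E$-null.

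Hence $\mu_E$-almost every point lies in $D\setminus\bigcup_\ell\widetilde{\mathcal C}_{B_\ell}$. This gives **property 3** and proves the Theorem. $\blacksquare$

## 3. A by-product

The same measures give slightly more than is stated in [6].

**Corollary.** *Every infinite compact abelian group has a dense, $\sigma$-compact, Haar null subgroup that is not covered by countably many cosets $x_\ell\widetilde{\mathcal C}_{B_\ell}$, where $x_\ell\in X$ and each $B_\ell\subseteq G$ is infinite.*

*Proof.* With $\boldsymbol\varphi$ as above, let
$$
h(x)=\sum_{n\ge1}\frac{|1-\varphi_n(x)|^2}{n},\qquad H=\{x:h(x)<\infty\}.
$$
Since $h(1)=0$ and $h(xy^{-1})\le2h(x)+2h(y)$, the set $H$ is a subgroup. It is $\sigma$-compact because each set $\{h\le m\}$ is closed.

For $x\in H$, Kronecker's lemma gives $\frac1N\sum_{n<N}|1-\varphi_n(x)|^2\to0$. By Cauchy–Schwarz, $\frac1N\sum_{n<N}\varphi_n(x)\to1$. So $H$ is Haar null, by the proof of the Lemma.

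Each set $E$ used in Steps 3 and 4 satisfies $\sum_{n\ge1,\ n\notin E}1/n<\infty$; in Step 4 this sum is at most $\sum_{j\ge1}j\cdot j^{-3}$. Together with (b), this gives $\mu_E(H)=1$. Step 3 now shows that $H$ is dense.

Finally, in Step 4 the functions $\overline{\psi_j(x_\ell)}\,\psi_j$ with $\ell_j=\ell$ are orthonormal in $L^2(\mu_E)$ and converge on $x_\ell\widetilde{\mathcal C}_{B_\ell}$. By the Lemma, all these cosets are $\mu_E$-null, so they do not cover $H$. $\square$
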